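\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{state}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\NSym}{\mathbf{NSym}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[The Noncommutative Hall Scalar Product]{A Tower of Algebras for the Noncommutative Hall Scalar Product, Cauchy Identity and Kostka-Gessel Numbers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tevlin asked for a representation-theoretic meaning of his noncommutative Cauchy identity and of the Kostka-Gessel numbers. This paper answers the question with a tower of graded algebras of dimension $n!$, obtained by degenerating a monoid of Boolean matrices. Simple modules correspond to noncommutative fundamental functions, indecomposable projective modules to ribbons, and $\dim\Hom$ to the noncommutative Hall scalar product. The graded multiplicities in the regular representation give the stationary distribution of the asymmetric exclusion process. No tower with these projectives and Cartan invariants has exact induction. The conjecture of Hivert, Novelli and Thibon on Cartan invariants for binary trees has the same answer: the tower exists, and its induction cannot be exact.
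\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

The Hall scalar product counts homomorphisms between representations of symmetric groups, and the Cauchy identity is the character of the regular bimodule. The pairing between quasi-symmetric functions and the algebra $\NSym$ of noncommutative symmetric functions \cite{GL} is explained in the same way by the $0$-Hecke algebras $H_n(0)$ \cite{DKLT,KT}.

Tevlin \cite{T} found monomial and fundamental bases $M^I$, $L^I$, a Cauchy identity and a scalar product inside $\NSym$ itself. He closed his paper with two questions. The first asks for Hall-Littlewood and Macdonald deformations, and was taken up in \cite{NTW,T2,NTT}. The second asks for the representation theory behind the Cauchy identity and the Kostka-Gessel numbers. These numbers are known to count permutations \cite{HNTT}, and their $q$-analogs refine the steady state of the partially asymmetric exclusion process \cite{NTW,Nu}. To my knowledge no algebras accounting for them have been found.

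The aim here is to construct such algebras $A_n$. They supply the last column of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
 & $\C\mathfrak S_n$ & $H_n(0)$ & $A_n$\\
dimension & $n!$ & $n!$ & $n!$\\
simple modules & $s_\lambda$ & $L_I$ & $L^I$\\
indecomposable projectives & $s_\lambda$ & $R^I$ & $R^I$\\
induced trivial modules & $h_\lambda$ & $S^I$ & $S^I$\\
basis recording invariants & $m_\lambda$ & $M_I$ & $M^I$
\end{tabular}
\end{center}

A parallel problem was posed earlier for the Loday-Ronco algebra $\PBT$ of planar binary trees \cite{LR}. Hivert, Novelli and Thibon conjectured that its Gram matrices are the Cartan invariants of a tower of algebras, whose projective modules should realize $\PBT$ \cite[\S 5.2, Conjectures 44 and 45]{HNT}. This problem is treated in Section \ref{sec-trees}.

The closest earlier constructions are the tower of nondecreasing parking functions of Hivert and Thi\'ery \cite{HT}, which is the degree zero part of $A_n$ up to reversal, and the Tamari semilattices by which Virmaux realized the product of $\PBT$ \cite{V}. I use the representation theory of $\mathcal J$-trivial monoids \cite{DHST} and the Fran\c{c}on-Viennot encoding \cite{FV}. What is needed from both is reproved below.

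\section{Notations.}

\subsection{Compositions.}
Write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$. The indicator of a statement $X$ is $\mathbf 1(X)$. For a composition $I=(i_1,\ldots,i_r)$ of $n$ put $\ell(I)=r$ and
\[
D(I)=\{i_1,\ i_1+i_2,\ \ldots,\ n\}.
\]
This set contains $n$. The relation $J\succeq I$ means $D(J)\supseteq D(I)$. The concatenation of $I$ and $J$ is $I\cdot J$, and $I\triangleright J$ is obtained from it by adding the last part of $I$ to the first part of $J$.

\subsection{Noncommutative Symmetric Functions.}
The algebra $\NSym$ is freely generated over $\mathbb Q$ by $S_1,S_2,\ldots$. One sets $S^I=S_{i_1}\cdots S_{i_r}$ and defines ribbons and power sums by $S^I=\sum_{J\preceq I}R^J$ and $nS_n=\sum_{k=1}^nS_{n-k}\Psi_k$. Tevlin's bases are given by $M^\emptyset=1$ and
\[
rM^{(i_1,\ldots,i_r)}=\sum_{s=1}^r(-1)^{s-1}\Psi_{i_1+\cdots+i_s}M^{(i_{s+1},\ldots,i_r)},
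\qquad L^I=\sum_{J\succeq I}M^J .
\]
I also write $M^{D(I)}$ for $M^I$. Two results of \cite{T} will be used (see also \cite{HNTT}). The first is $S_n=\sum_{|I|=n}M^I$. The second is the product rule: for $|I|=m$,
\begin{equation}\label{eq-product}
M^IM^J=\sum_{D\subseteq D(I)}\binom{|D|+\ell(J)}{\ell(I)}\,M^{D\cup(m+D(J))}.
\end{equation}
The \textbf{noncommutative Hall scalar product} is the nonsymmetric bilinear form $\langle M^I\mid S^J\rangle=\delta_{IJ}$. The \textbf{noncommutative Kostka numbers} $K_{IJ}$ and the \textbf{Kostka-Gessel numbers} $G_{IJ}$ are defined by
\[
R^I=\sum_JK_{IJ}M^J=\sum_JG_{IJ}L^J .
\]

\subsection{Towers of Algebras.}
Algebras and modules are finite-dimensional over $\C$, and modules are left modules. A \textbf{tower} is a sequence of algebras $\mathcal A_n$, with $\mathcal A_0=\C$, and an associative system of unital embeddings $\mathcal A_m\otimes\mathcal A_n\to\mathcal A_{m+n}$. The induced module is
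\[
N\circ N'=\mathcal A_{m+n}\otimes_{\mathcal A_m\otimes\mathcal A_n}(N\otimes N').
\]
This operation makes $\mathcal K(\mathcal A)=\bigoplus_nK_0(\mathcal A_n)$, the Grothendieck group of projective modules, into a ring. Exactness of induction, which the axioms of Bergeron and Li \cite{BL} imply, is not part of this definition. The multiplicity of a simple module $V$ in $N$ is $[N:V]$. For $N$ indecomposable projective these multiplicities are the \textbf{Cartan invariants}.

\section{Results.}

\begin{enumerate}
\item \textit{Scalar Product and Cauchy Identity.}
Section \ref{sec-tower} defines the tower $A_n$ and a characteristic $\ch N\in\NSym$ for its modules. By Theorem \ref{thm-main}, the simple modules $V_I$ and their projective covers $P_I$ satisfy
\[
\ch V_I=L^I,\qquad \ch P_I=R^I,\qquad \dim\Hom(P_I,N)=\langle\ch N\mid R^I\rangle .
\]
The Kostka-Gessel numbers are the Cartan invariants, and the Cauchy kernel is the characteristic of the regular bimodule.

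\item \textit{Exclusion Process.}
The graded Cartan invariants are the $q$-analogs of Novelli, Thibon and Williams (Theorem \ref{thm-graded}). The graded multiplicities $[A_n:V_J]_q$ are the stationary weights of the exclusion process.

\item \textit{Multiplicative Structure.}
The algebra $A_n$ deforms to a monoid algebra whose ring of projectives is $\PBT$. There, derived induction of arbitrary modules gives the product of their characteristics (Theorem \ref{thm-monoid}).

\item \textit{Exact Induction is Impossible.}
No tower with ribbons as indecomposable projectives and Cartan invariants $G_{IJ}$ has exact induction (Theorem \ref{thm-nogo}).

\item \textit{Binary Trees.}
The tower conjectured in \cite{HNT} exists, and it too cannot have exact induction (Theorem \ref{thm-trees}).
\end{enumerate}

\section{The Tower.}\label{sec-tower}

\subsection{A Monoid of Order $n!$.}
\begin{definition}
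Let $W_n$ be the set of maps $f:[n]\to[n]$ with $f(i)\ge i$ for all $i$, written as words. Its product is
\[
(fg)(i)=\max\{f(j):\ i\le j\le g(i)\}.
\]
\end{definition}
Identify $f$ with the operator $X\mapsto\bigcup_{i\in X}[i,f(i)]$ on subsets of $[n]$. Since
\[
\bigcup_{j\in[i,g(i)]}[j,f(j)]=[i,(fg)(i)],
\]
the product is composition of operators. Thus $W_n$ is a monoid of order $n!$. Its elements may be viewed as the upper unitriangular Boolean matrices whose rows are intervals.

Order $W_n$ pointwise. The product is monotone in each factor and the identity is the least element, so $f\le fg$ and $g\le fg$.

If $f$ is nondecreasing, then $(fg)(i)=f(g(i))$. Hence the nondecreasing words form a submonoid $C_n$. Its idempotents are the words
\[
\eps_I(i)=\min\{k\in D(I):\ k\ge i\},\qquad |I|=n,
\]
and $\eps_J\le\eps_I$ if and only if $J\succeq I$. Put $\Asc f=\{i<n: f(i)<f(i+1)\}\cup\{n\}$. The definition of the product gives
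\begin{equation}\label{eq-fix}
\eps_Jf=f\iff\im f\subseteq D(J),\qquad f\eps_I=f\iff\Asc f\subseteq D(I).
\end{equation}

For $f\in W_m$ and $g\in W_n$, let $f\oplus g$ be the word $f$ followed by $g$ shifted up by $m$. This gives an associative system of monoid embeddings $W_m\times W_n\to W_{m+n}$.

\subsection{Degree and Degeneration.}
Let $d_j(f)$ be the number of \emph{distinct} values among $f(1),\ldots,f(j-1)$ that exceed $f(j)$, and let $d(f)=\sum_jd_j(f)$. Then $d(f)=0$ exactly when $f\in C_n$, and $d(f\oplus g)=d(f)+d(g)$.

\begin{lemma}
For every $j$ one has $d_j(fg)\le d_j(f)+d_j(g)$.
\end{lemma}
\begin{proof}
Put $h=fg$, and take $i<j$ with $h(i)>h(j)$. Choose $k\in[i,g(i)]$ with $f(k)=h(i)$.

If $k<j$, then $f(k)>h(j)\ge f(j)$, so $h(i)$ is one of the values counted by $d_j(f)$.

If $k\ge j$, then $k>g(j)$, because $f(k)>h(j)$. Hence $g(i)$ is one of the values counted by $d_j(g)$. Moreover $h(i)$ is the maximum of $f$ on $[j,g(i)]$, so it is determined by $g(i)$.
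\end{proof}

\begin{definition}
For $u\in\C$, the algebra $A_n(u)$ has basis $T_f$, $f\in W_n$, and product
\[
T_fT_g=u^{d(f)+d(g)-d(fg)}\,T_{fg}\qquad(0^0=1).
\]
Put $A_n=A_n(0)$.
\end{definition}
The exponent is nonnegative by the lemma. Both bracketings of $T_fT_gT_h$ give the exponent $d(f)+d(g)+d(h)-d(fgh)$, so the product is associative. The maps $T_f\otimes T_g\mapsto T_{f\oplus g}$ make these algebras a tower.

For $u\ne0$, the map $T_f\mapsto u^{d(f)}f$ identifies $A_n(u)$ with $\C W_n$. The algebra $A_n$ is graded by $d$, with degree zero part $\C C_n$. For $f\in C_n$, I write $f$ in place of $T_f$.

\begin{definition}
The \textbf{characteristic} of an $A_n(u)$-module $N$ is
\[
\ch N=\sum_{|J|=n}\dim(\eps_JN)\,M^J .
\]
\end{definition}
It is additive on exact sequences. To compare it with the classical case, let $\pi_i\in C_n$ send $i$ to $i+1$ and fix all other points. The $\pi_i$ satisfy the $0$-Hecke relations, and $\eps_JN$ is the space fixed by all $\pi_i$ with $i\notin D(J)$. So the definition copies the formula $\sum_\lambda\dim(N^{\mathfrak S_\lambda})\,m_\lambda$ for the Frobenius characteristic.

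\begin{example}
The monoid $W_3$ consists of $123$, $133$, $223$, $233$, $333$, of degree $0$, and $323$, of degree $1$. One has $T_{323}^2=uT_{323}$.
\end{example}

\subsection{Modules over the Monoids.}
The next lemma is a special case of results of \cite{DHST}.

\begin{lemma}\label{lem-monoid}
Let $W$ be $W_n$ or $C_n$.
\begin{enumerate}
\item[(a)] For each $f\in W$ there are idempotents $l(f),r(f)\in W$ such that $gf=f\iff g\le l(f)$ and $fg=f\iff g\le r(f)$.
\item[(b)] The simple $\C W$-modules are the one-dimensional modules $U_e$, one for each idempotent $e$, on which $g$ acts by $\mathbf 1(g\le e)$.
\item[(c)] Their projective covers $Q_e$ satisfy $\C We\cong\bigoplus_{e'\ge e}Q_{e'}$ and
\[
[Q_e:U_{e'}]=\#\{f\in W:\ r(f)=e,\ l(f)=e'\}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $\{g:gf=f\}$ is a submonoid and a lower set. The product of all its elements is its greatest element, which is therefore idempotent. The other side is the same.

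(b) In a basis listed along a linear extension of $\le$, left multiplication is triangular. Its diagonal characters are $g\mapsto\mathbf 1(g\le l(f))$, and $l(e)=e$ for each idempotent $e$.

(c) The space $\Hom(\C We,U_{e'})=eU_{e'}$ has dimension $\mathbf 1(e\le e')$, which gives the decomposition. Computing $\dim e'\,\C We$ in two ways gives
\[
\sum_{a\ge e,\ b\ge e'}[Q_a:U_b]=\#\{f:\ r(f)\ge e,\ l(f)\ge e'\}.
\]
M\"obius inversion finishes the proof.
\end{proof}

\subsection{Multiplicativity of the Characteristic.}
The following statement connects $W_n$ with noncommutative monomials. For an idempotent $e\in W_m$ put $\chi_e=\ch(\C W_me)$.

\begin{state}\label{prop-mult}
For all idempotents $e',e''$ one has $\chi_{e'\oplus e''}=\chi_{e'}\chi_{e''}$. In particular $\chi_{\eps_I}=S^I$.
\end{state}
\begin{proof}
For $D\subseteq[m]$ and $p\ge0$, define a linear form $F\mapsto F[D,p]$ in degree $m\geq 1$ by
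\[
M^I[D,p]=\mathbf 1\bigl(D\subseteq D(I)\bigr)\binom{|D|+p}{\ell(I)} .
\]
Then $F[D,0]$ is the coefficient of $M^D$ in $F$ if $m\in D$, and is zero otherwise. By \eqref{eq-product},
\[
FM^J=\sum_{D\subseteq[m]}F[D,\ell(J)]\,M^{D\cup(m+D(J))} .
\]
This also holds for empty $J$, with the vanishing terms omitted. Let $F',F''$ have degrees $a$ and $m-a$, and write $D=D'\cup(a+D'')$ with $D'\subseteq[a]$ and $D''\subseteq[m-a]$. Associativity in $\NSym$ gives
\begin{equation}\label{eq-twist}
(F'F'')[D,p]=F'[D',|D''|+p]\;F''[D'',p].
\end{equation}

For an idempotent $e\in W_m$, let $\Omega_e(D,p)$ count the words $x_1\ldots x_m$ over the alphabet $D\cup[m+1,m+p]$ such that
\[
x_i\ge i\quad\text{and}\quad x_i\ge x_j\ \text{ for all } i \text{ and all } j\in[i,e(i)].
\]
The space $\eps_J\,\C W_me$ has as a basis the words $f$ with $\eps_Jf=f=fe$. So the coefficient of $M^J$ in $\chi_e$ is $\Omega_e(D(J),0)$.

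I claim that there is an $F$ of degree $m$ with $\Omega_e(D,p)=F[D,p]$ for all $D$ and $p$. Setting $p=0$ shows that such an $F$ must equal $\chi_e$. The claim is proved by induction on $m$. For $m=1$ take $F=M^{(1)}$. Let $m\ge2$.

Suppose first that $e=e'\oplus e''$ with $e'\in W_a$ and $0<a<m$. The two parts of $x$ are chosen independently. The first part uses $D'$ together with $|D''|+p$ letters larger than $a$. Hence
\[
\Omega_e(D,p)=\Omega_{e'}(D',|D''|+p)\,\Omega_{e''}(D'',p).
\]
By \eqref{eq-twist} and induction, $F=\chi_{e'}\chi_{e''}$ works.

Otherwise $e(1)=m$, since an idempotent maps $[1,e(1)]$ into itself. Put $e'(i)=e(i+1)-1$ and $D'=\{i\ge1:i+1\in D\}$. The letter $x_1$ is a largest letter of $x$, so $x_1=m+s$ with $0\le s\le p$. Thus
\[
\Omega_e(D,p)=\sum_{s=0}^p\Omega_{e'}(D',s),
\]
where the term $s=0$ vanishes if $m\notin D$, as it should. If $D'\subseteq D(I)$, then $|D'|\le\ell(I)$, so summing the binomial coefficients gives
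\begin{align*}
\sum_{s=0}^pM^I[D',s]&=\mathbf 1\bigl(D'\subseteq D(I)\bigr)\binom{|D'|+p+1}{\ell(I)+1}\\
&=\bigl(M^{(1)\cdot I}+M^{(1)\triangleright I}\bigr)[D,p].
\end{align*}
In the last line the second summand vanishes if $1\in D$, and Pascal's rule applies if $1\notin D$. So one may take for $F$ the image of $\chi_{e'}$ under the linear map
\begin{equation}\label{eq-root}
M^I\longmapsto M^{(1)\cdot I}+M^{(1)\triangleright I}.
\end{equation}

This proves the claim, and its first case is the asserted product formula. Finally, $\C W_n\eps_{(n)}$ is spanned by the constant word, so $\chi_{\eps_{(n)}}=\sum_JM^J=S_n$. Since $\eps_I=\eps_{(i_1)}\oplus\cdots\oplus\eps_{(i_r)}$, it follows that $\chi_{\eps_I}=S^I$.
\end{proof}

\section{Scalar Product, Kostka-Gessel Numbers and Cauchy Identity.}

Let $X$ and $Y$ denote the two factors of $\NSym\otimes\NSym$. The characteristic of an $A_n$-bimodule $N$ is $\sum_{I,J}\dim(\eps_JN\eps_I)\,M^I(X)M^J(Y)$.

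\begin{theorem}\label{thm-main}
The simple $A_n$-modules are one-dimensional modules $V_I$ indexed by the compositions of $n$. Let $P_I$ be their projective covers.
\begin{enumerate}
\item[(a)] $\ch V_I=L^I$, \ $\ch P_I=R^I$ \ and \ $\ch(A_n\eps_I)=S^I$.
\item[(b)] The map $\ch$ is a ring isomorphism from $\mathcal K(A)$ onto $\mathbb Z\langle S_1,S_2,\ldots\rangle$. In particular $P_I\circ P_J\cong P_{I\cdot J}\oplus P_{I\triangleright J}$.
\item[(c)] For $P$ projective and $N$ arbitrary,
\[
\dim\Hom_{A_n}(P,N)=\langle\ch N\mid\ch P\rangle .
\]
\item[(d)] $G_{IJ}=[P_I:V_J]$ \ and \ $K_{IJ}=\dim\eps_JP_I$.
\item[(e)] Computing the characteristic of the bimodule $A_n$ from its invariants and from its composition factors gives the two sides of the Cauchy identity
\[
\sum_{|I|=n}M^I(X)S^I(Y)=\sum_{|I|=n}L^I(X)R^I(Y).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The elements of positive degree span a nilpotent ideal with quotient $\C C_n$. By Lemma \ref{lem-monoid} for $C_n$, the simple modules are $V_I=U_{\eps_I}$, and $\eps_J$ acts on $V_I$ by $\mathbf 1(J\succeq I)$.

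(a) This action gives $\ch V_I=L^I$ and
\begin{equation}\label{eq-decomp}
A_n\eps_I\cong\bigoplus_{J\preceq I}P_J .
\end{equation}
For every $u$, the element $\eps_JT_f\eps_I$ of $A_n(u)$ is a multiple of $T_{\eps_Jf\eps_I}$, and it equals $T_f$ if $\eps_Jf\eps_I=f$. By \eqref{eq-fix},
\begin{equation}\label{eq-basis}
\eps_JA_n(u)\eps_I\ \text{ has basis }\ \{T_f:\ \im f\subseteq D(J),\ \Asc f\subseteq D(I)\}.
\end{equation}
So $\ch(A_n(u)\eps_I)$ does not depend on $u$. It equals $S^I$ by Proposition \ref{prop-mult}. Inverting \eqref{eq-decomp} gives $\ch P_I=R^I$.

(b) The modules $A_n\eps_I$ give a $\mathbb Z$-basis of $K_0(A_n)$, and $A_m\eps_I\circ A_n\eps_J\cong A_{m+n}\eps_{I\cdot J}$.

(c) By linearity it suffices to take $P=A_n\eps_J$. Then both sides equal $\dim\eps_JN$.

(d) Expand $\ch P_I=R^I$ by composition factors, and by the definition of $\ch$.

(e) By definition, the characteristic is $\sum_IM^I(X)\ch(A_n\eps_I)(Y)$. This is the left side. On the other hand, the simple bimodule $V_J\otimes V_I^*$ has characteristic $L^I(X)L^J(Y)$. Its multiplicity in $A_n$ is $\dim p_JA_np_I=G_{IJ}$, where $p_I$ is a primitive idempotent with $A_np_I\cong P_I$. Summing gives the right side.
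\end{proof}

\section{Graded Cartan Invariants and the Exclusion Process.}

The idempotents $p_I$ can be chosen in degree zero. Then $P_I$ is graded with its top in degree zero, and \eqref{eq-decomp} respects degrees. Write $[N:V_J]_q$ for graded multiplicities, and put $G_{IJ}(q)=[P_I:V_J]_q$.

A \textbf{descent} of a permutation $\sigma$ is a pair of adjacent letters $ca$ with $c>a$; its top is $c$ and its bottom is $a$. Let $d_j(\sigma)$ count the descents $ca$ to the left of the letter $j$ with $c>j>a$. Their sum $d(\sigma)$ is the number of patterns $31$-$2$. The number $j$ is a \textbf{recoil} if $j+1$ stands to the left of $j$. Following \cite{HNTT}, define compositions $\mathrm{Rec}(\sigma)$ and $\mathrm{GC}(\sigma)$ of $n$ by
\begin{align*}
D(\mathrm{Rec}(\sigma))&=\{\text{recoils}\}\cup\{n\},\\
D(\mathrm{GC}(\sigma))&=\{c-1:\ c\text{ a descent top}\}\cup\{n\}.
\end{align*}

\begin{theorem}\label{thm-graded}
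\[
G_{IJ}(q)=\sum_{\substack{f\in W_n\\ \Asc f=D(I),\ \im f=D(J)}}q^{d(f)}
=\sum_{\substack{\sigma\in\mathfrak S_n\\ \mathrm{Rec}(\sigma)=I,\ \mathrm{GC}(\sigma)=J}}q^{d(\sigma)} .
\]
\end{theorem}

At $q=1$ this recovers the combinatorial formula of \cite{HNTT}. By a theorem of Nunge \cite{Nu}, the last sum is the $q$-analog of $G_{IJ}$ obtained in \cite{NTW} from noncommutative Hall-Littlewood functions. That paper also describes these polynomials by the values of Lehmer codes, a model close to the words used here.

\begin{proof}
The first equality is M\"obius inversion of \eqref{eq-decomp} and \eqref{eq-basis}.

For the second, define a \emph{history} to be a triple $(B,E,(d_j)_{j\in[n]})$, where $B,E\subseteq[n-1]$ have the same size and the integers $d_j$ satisfy
\[
0\le d_j\le h_j:=|B\cap[j-1]|-|E\cap[j-1]| .
\]
I will encode both words and permutations by histories. In both cases the set
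\begin{equation}\label{eq-asc}
\{j<n:\ d_{j+1}<d_j+\mathbf 1(j\in B)\}
\end{equation}
will be $D(I)\setminus\{n\}$, and $E$ will be $D(J)\setminus\{n\}$.

\emph{Words.} To $f$ attach
\[
B=\{j<n: f(j+1)\notin f([j])\},\qquad E=\im f\setminus\{n\},\qquad d_j=d_j(f).
\]
The set $O_j=f([j])\cap[j,n]$ has $h_j+1$ elements, and $f(j)$ is its $(d_j+1)$-st largest element. So the triple is a history.

One has $O_n=\{n\}$. The set $O_{j-1}$ is obtained from $O_j$ by removing $f(j)$ if $j-1\in B$, and adding $j-1$ if $j-1\in E$. These rules recover $f$ from right to left. Applied to an arbitrary history, they produce sets $O_j\subseteq[j,n]$ of size $h_j+1$ and a word $f\in W_n$ with
\[
O_1=\{f(1)\},\qquad O_j=(O_{j-1}\setminus\{j-1\})\cup\{f(j)\}.
\]
Hence $O_j=f([j])\cap[j,n]$, and $f$ has the given history. The encoding is therefore a bijection, and there are $n!$ histories.

The numbers $d_j$ and $d_{j+1}$ count the elements of $f([j])$ above $f(j)$ and above $f(j+1)$ respectively. If $j\notin B$, then $f(j)<f(j+1)$ is equivalent to $d_{j+1}<d_j$. If $j\in B$, it is equivalent to $d_{j+1}\le d_j$. So \eqref{eq-asc} is $\Asc f\setminus\{n\}$.

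\emph{Permutations} (the encoding of \cite{FV}). Let $B$ be the set of descent bottoms, $E$ the set of descent tops decreased by one, and $d_j=d_j(\sigma)$. Then $h_j$ counts all descents $ca$ with $c>j>a$, so the triple is a history.

Append a letter $\infty$ to $\sigma$, and collapse each maximal factor consisting of letters $\ge j$ to a slot. The letter $j$ lies in slot number $d_j+1$ from the left. On passing from $j$ to $j+1$, a slot remains just before $j$ exactly when $j\in B$, and just after $j$ exactly when $j-1\notin E$. So the history determines $\sigma$. By counting, this encoding is also a bijection.

Consider the descents $ca$ with $c>j\ge a$. Exactly $d_j+\mathbf 1(j\in B)$ of them end at or before the letter $j$, and exactly $d_{j+1}$ end before the letter $j+1$. If $j$ precedes $j+1$, the second number is at least the first. If $j+1$ precedes $j$, the factor from $j+1$ to $j$ contains such a descent, so the second number is smaller. Thus \eqref{eq-asc} is the set of recoils.
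\end{proof}

\begin{example}\label{ex-four}
The words of $W_4$ with $\Asc f=\{2,4\}$ are $2244$ and $3344$, of degree $0$, and $3244$, $4244$, $4344$, of degree $1$. They give the second line below.
\begin{align*}
[P_{31}]&=(1+q+q^2)[V_{31}],\\
[P_{22}]&=(1+q)[V_{22}]+(1+q)[V_{31}]+q[V_{211}],\\
[P_{121}]&=(1+q)[V_{121}]+(1+q)[V_{211}]+q[V_{31}],\\
[P_{112}]&=[V_{112}]+[V_{121}]+[V_{211}].
\end{align*}
\end{example}

Consider the exclusion process on the sites $1,\ldots,n-1$. Particles enter at the left end and leave at the right end at rate $1$. They hop to an empty neighboring site at rate $1$ to the right and at rate $q\ge0$ to the left. Its steady state was related to permutations in \cite{CW,NTW}. It can now be read off from the regular representation.

\begin{corollary}
The state whose set of empty sites is $D(J)\setminus\{n\}$ has stationary probability
\[
\frac{[A_n:V_J]_q}{\dim_qA_n}.
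\]
\end{corollary}
\begin{proof}
Define matrices indexed by $h\ge0$ whose nonzero entries are
\[
\mathsf D_{h,h}=\mathsf D_{h,h+1}=\mathsf E_{h,h}=\mathsf E_{h,h-1}=1+q+\cdots+q^h .
\]
The multiplicity $[A_n:V_J]_q=\sum_IG_{IJ}(q)$ is the total weight of the histories with $E=D(J)\setminus\{n\}$. This is the $(0,0)$ entry of $\mathsf X_1\cdots\mathsf X_{n-1}$, where $\mathsf X_j=\mathsf E$ for $j\in E$ and $\mathsf X_j=\mathsf D$ otherwise. Comparing the three nonzero diagonals gives $\mathsf{DE}-q\,\mathsf{ED}=\mathsf D+\mathsf E$. Also $\langle0|\mathsf E=\langle0|$ and $\mathsf D|0\rangle=|0\rangle$. By the matrix ansatz of Derrida, Evans, Hakim and Pasquier \cite{DEHP}, these three relations imply that the entries in question are proportional to the stationary probabilities.
\end{proof}

\section{Multiplicative Structure.}

\subsection{The Monoid Algebra.}
For any word $w$ of length $n$, let $r(w)(i)$ be the largest $k$ such that $w_j\le w_i$ for all $j\in[i,k]$. On $W_n$ this agrees with Lemma \ref{lem-monoid}. For a permutation, $r(w)(i)-i$ is the size of the right subtree at $w_i$ in the decreasing tree of $w$. In this way the idempotents of $W_n$ are the usual bracket vectors of binary trees.

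Recall that free quasi-symmetric functions have a basis $\mathbf G_\sigma$ indexed by permutations. The product $\mathbf G_\sigma\mathbf G_\tau$ is the sum of the $\mathbf G_\rho$ over all $\rho=vw$ such that $v$ and $w$ standardize to $\sigma$ and $\tau$. The ring $\PBT$ is the subring with $\mathbb Z$-basis $\mathbf P_e=\sum_{r(\sigma)=e}\mathbf G_\sigma$ \cite{LR,HNT}.

\begin{theorem}\label{thm-monoid}
Consider the tower $A_n(1)=\C W_n$.
\begin{enumerate}
\item[(a)] The map $[Q_e]\mapsto\mathbf P_e$ is a ring isomorphism $\mathcal K(\C W)\to\PBT$, and $\dim Q_e=\#\{\sigma:r(\sigma)=e\}$.
\item[(b)] $\ch U_e=L^I$, where $D(I)=\im e$.
\item[(c)] The algebra $\C W_n$ has finite global dimension. For all modules $N$ and $N'$,
\[
\sum_i(-1)^i\ch\Tor_i^{\C W_m\otimes\C W_n}(\C W_{m+n},N\otimes N')=\ch N\cdot\ch N' .
\]
\end{enumerate}
\end{theorem}
In particular, Tevlin's product $L^IL^J$ is the characteristic of the derived induction of two simple modules.

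\begin{proof}
(a) The map sends $\C W_ne$ to $H_e=\sum_{r(\sigma)\ge e}\mathbf G_\sigma$. The condition $r(\sigma)\ge e'\oplus e''$ concerns the two parts of $\sigma$ separately, so $H_{e'}H_{e''}=H_{e'\oplus e''}$. This matches induction.

The dimension $\delta(e)$ of $\C W_ne$ is the coefficient of $M^{1^n}$ in $\chi_e$. For $e'\in W_a$ and $e''\in W_b$, Proposition \ref{prop-mult} and \eqref{eq-product} give $\delta(e'\oplus e'')=\binom{a+b}{a}\delta(e')\delta(e'')$. By \eqref{eq-root}, $\delta$ does not change when a first letter $e(1)=n$ is removed. The number of terms of $H_e$ obeys the same two recursions, so it equals $\delta(e)$. M\"obius inversion gives $\dim Q_e$.

(b) The image of $e$ is its set of fixed points. Hence $\eps_J\le e$ if and only if $\im e\subseteq D(J)$.

(c) Let $f$ be a word that is not idempotent, and let $k$ be the largest index with $(ff)(k)>f(k)$. For all $j>k$ one has $l(f)(j)\le f(j)=r(f)(j)$. Some $j\in[k+1,f(k)]$ has $f(j)>f(k)$, and for this $j$
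\[
l(f)(j)\le(l(f)f)(k)=f(k)<r(f)(j).
\]
So $l(f)$ strictly precedes $r(f)$ in the lexicographic order read from the right. By Lemma \ref{lem-monoid}(c), all composition factors of the radical of $Q_e$ have indices preceding $e$. By induction on this order, every simple module has a finite projective resolution, and hence so does every module.

The tensor product of finite projective resolutions of $N$ and $N'$ is a projective resolution of $N\otimes N'$. Induce it and take the Euler characteristic. The formula follows, since $\ch$ is multiplicative on projectives by Proposition \ref{prop-mult}.
\end{proof}

\subsection{Exact Induction is Impossible.}
Induction is exact for symmetric groups and for $0$-Hecke algebras. Since $L^IL^J$ has nonnegative coefficients \cite{T}, one might expect a version of Theorem \ref{thm-main} with exact induction. There is none.

\begin{theorem}\label{thm-nogo}
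Take any tower whose simple modules $V_I$ and projective covers $P_I$ are indexed by compositions, with
\[
P_I\circ P_J\cong P_{I\cdot J}\oplus P_{I\triangleright J},\qquad [P_I:V_J]=G_{IJ}.
\]
Then the functor $N\mapsto P_1\circ N$ from degree $3$ to degree $4$ is not exact.
\end{theorem}
\begin{proof}
One has $R^{21}=2L^{21}$ and $R^{12}=L^{12}+L^{21}$. So the radicals of $P_{21}$ and of $P_{12}$ are both isomorphic to $V_{21}$. Thus there is a map $P_{21}\to P_{12}$ whose kernel and image are both $V_{21}$. If the functor were exact, it would give a map
\[
\varphi:\ P_{31}\oplus P_{121}\longrightarrow P_{22}\oplus P_{112}\qquad\text{with }\ \ker\varphi\cong\im\varphi .
\]

Use Example \ref{ex-four} at $q=1$. It shows that $\Hom(P_{31},P_{112})$ and $\Hom(P_{121},P_{22})$ vanish. So $\varphi=\varphi_1\oplus\varphi_2$, with $\varphi_1:P_{31}\to P_{22}$ and $\varphi_2:P_{121}\to P_{112}$. The class of $\im\varphi$ is half that of the source, namely $2[V_{31}]+[V_{121}]+[V_{211}]$.

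All composition factors of $P_{31}$ are $V_{31}$, and no factor of $P_{112}$ is. Hence $\im\varphi_1$ and $\im\varphi_2$ both have length two. They have simple tops, so they are indecomposable. But $P_{31}$ has length three, so $\ker\varphi_1$ is a simple direct summand of $\ker\varphi$. This contradicts the Krull-Schmidt theorem.
\end{proof}

\section{The Scalar Product on Binary Trees.}\label{sec-trees}

Theorem \ref{thm-monoid} realizes $\PBT$ by algebras of dimension $n!$, but their Cartan invariants are not the ones prescribed in \cite{HNT}. A different and more formal construction produces those.

Call a permutation \textbf{canonical} if it avoids the pattern $132$. Inverses and standardized factors of canonical permutations are canonical. For each $\sigma$ there is exactly one canonical $s(\sigma)$ with $r(s(\sigma))=r(\sigma)$. Put $t(\sigma)=s(\sigma^{-1})^{-1}$, and write $\mathbf P_c=\mathbf P_{r(c)}$ for canonical $c$. For the scalar product $\langle\mathbf G_\sigma,\mathbf G_\tau\rangle=\delta_{\sigma,\tau^{-1}}$ one has
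\[
\Gamma_{cc'}:=\langle\mathbf P_c,\mathbf P_{c'^{-1}}\rangle=\#\{\sigma:\ s(\sigma)=c,\ t(\sigma)=c'\}.
\]
This is the Gram matrix of \cite{HNT}, with its columns arranged to make the diagonal nonzero.

\begin{theorem}\label{thm-trees}
There is a tower $B_n$ with bases $(b_\sigma)_{\sigma\in\mathfrak S_n}$ such that:
\begin{enumerate}
\item[(a)] the $b_c$ with $c$ canonical are a complete system of primitive orthogonal idempotents, the modules $B_nb_c$ are pairwise nonisomorphic, and $B_nb_c$ has basis $\{b_\sigma:s(\sigma)=c\}$;
\item[(b)] the simple module indexed by $c'$ occurs $\Gamma_{cc'}$ times in the indecomposable projective indexed by $c$;
\item[(c)] sending that projective to $\mathbf P_c$ defines a ring isomorphism from $\mathcal K(B)$ to $\PBT$.
\end{enumerate}
No tower satisfying \textup{(b)} and \textup{(c)} has exact induction.
\end{theorem}
\begin{proof}
\emph{The algebras.} The skew sum $\sigma\ominus\tau$ is $\sigma$, shifted above $\tau$, followed by $\tau$. Skew sums of canonical permutations are canonical. The decreasing tree of $\sigma\ominus\tau$ is obtained by grafting that of $\tau$ at the right end of that of $\sigma$. Also $(\sigma\ominus\tau)^{-1}=\tau^{-1}\ominus\sigma^{-1}$. Hence both $s$ and $t$ respect $\ominus$.

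Every $\rho$ is uniquely a skew sum of indecomposable factors. Call the noncanonical factors, together with the positions they occupy, \emph{active}. For a set $Z$ of active factors, define two permutations:
\begin{itemize}
\item $\rho'_Z$ is $\rho$ with each active factor $x\notin Z$ replaced by $t(x)$;
\item $\rho''_Z$ is $\rho$ with each factor $x\in Z$ replaced by $s(x)$.
\end{itemize}
Their sets of active factors are $Z$ and its complement, so the pair $(\rho'_Z,\rho''_Z)$ determines $\rho$ and $Z$. Put $b_{\rho'_Z}b_{\rho''_Z}=b_\rho$, and let all other products be zero.

Either bracketing of a triple product equals $b_\rho$ exactly when the three permutations are obtained from $\rho$ by writing each active factor $x$ in one of the forms
\[
(x,s(x),s(x)),\qquad(t(x),x,s(x)),\qquad(t(x),t(x),x).
\]
So the product is associative. For canonical $c$,
\[
b_cb_\rho=\mathbf 1(c=t(\rho))\,b_\rho,\qquad b_\rho b_c=\mathbf 1(c=s(\rho))\,b_\rho .
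\]
The number of active factors is a grading whose degree zero part is spanned by the orthogonal idempotents $b_c$. This proves (a) and (b).

\emph{The embeddings.} Call $\rho\in\mathfrak S_{m+n}$ \emph{split} if no active factor occupies both positions $m$ and $m+1$. Let $\rho_L$ and $\rho_R$ be the standardizations of its first $m$ and last $n$ letters. Define
\[
\iota(b_\sigma\otimes b_\tau)=\sum_{\rho\text{ split},\ \rho_L=\sigma,\ \rho_R=\tau}b_\rho .
\]
If $\rho$ is split, a factor crossing the cut is canonical and is cut into canonical pieces. So the active factors of $\rho$ are those of $\rho_L$ and $\rho_R$, and replacing them by their images under $s$ or $t$ commutes with cutting. Moreover $\rho$ is split exactly when $\rho'_Z$ and $\rho''_Z$ both are. Thus factorizations of a split $b_\rho$ correspond bijectively to pairs of factorizations of $b_{\rho_L}$ and $b_{\rho_R}$. This says that $\iota$ is multiplicative.

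The map $\iota$ is unital. It is injective because the sums have disjoint supports and contain $b_{\sigma\ominus\tau}$. It is associative because either iterate sums over the permutations that are split at both cuts and have the three prescribed pieces. Finally, $\iota(b_c\otimes b_{c'})$ is the sum of the $b_\rho$ over canonical $\rho$ with $\rho_L=c$ and $\rho_R=c'$. These $\rho$ index the terms of $\mathbf P_c\mathbf P_{c'}$, which proves (c).

\emph{Nonexactness.} Take any tower with (b) and (c), and write $P_c$, $V_c$ for its indecomposable projective and simple modules. In degree three, $P_{312}$ is simple and $P_{231}$ has factors $V_{231}$ and $V_{312}$. So $P_{312}$ embeds in $P_{231}$. Exact induction would embed the summand $P_{43512}$ of $P_{21}\circ P_{312}$ into $P_{21}\circ P_{231}$.

The fiber of $t$ through a permutation is found recursively. One keeps the last letter, and shuffles the fibers of the subwords of smaller and of larger letters. This gives
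\[
\begin{array}{c|cccc}
t^{-1}(52134)&52134&25134&21534&21354\\
s&52134&45123&43512&32451\\ \hline
t^{-1}(43512)&43512&43152&41352&14352\\
s&43512&43251&42351&34251
\end{array}
\]
So $V_{52134}$ occurs in $P_{43512}$. Some component $P_{43512}\to P_c$ of the embedding therefore has $V_{52134}$ as a factor of its image. That image has top $V_{43512}$. Hence $c$ appears in both rows labeled $s$, which forces $c=43512$. But the last three letters of $c$ must standardize to $231$, a contradiction.
\end{proof}

\section{Summary and Open Questions.}

Noncommutative monomials record the parabolic invariants of $A_n$-modules. The fundamental basis, the scalar product, the Kostka-Gessel numbers and the Cauchy identity then have the same meanings as their classical counterparts. Exact induction is the classical feature that cannot be kept.

Two questions remain. First, is there an automorphism of $A_n$ that induces the involution $\omega$ of $\NSym$, and hence the particle-hole symmetry of the exclusion process? Second, the grading of $A_n$ accounts for one parameter. It would be interesting to find structures on $A_n$ that account for general boundary rates, or for the Macdonald-like functions of \cite{NTT}.

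\end{document}
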